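\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{An elementary proof of the polynomial Wolff axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $\delta$-tubes with $\delta$-separated directions satisfy the polynomial Wolff axioms. This was shown by Katz and Rogers with a loss of $\delta^{-\varepsilon}$, and by Binyamini and Salant without it. Our proof has no loss, and needs neither quantifier elimination nor any theorem on sections, cell decompositions or parametrizations of semialgebraic sets. The only input from algebraic geometry is B\'ezout's inequality, a proof of which is included.
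\end{abstract}

\maketitle

\section{Introduction}

For $0<\delta\le 1$, a $\delta$-tube is the $\delta$-neighborhood of a line segment of length one in $\R^n$. A set of such tubes has $\delta$-separated directions if the angle between any two of the segments is at least~$\delta$. The Kakeya problem asks how small a set can be if it occupies a proportion $\lambda$ of each of the tubes. We will be concerned with the case in which the set is described by polynomials of bounded degree.

This case arises from polynomial partitioning, which leaves one to count the tubes that lie close to a variety. Guth \cite{G2} conjectured that, within a ball of fixed radius, the $\delta$-neighborhood of an $m$-dimensional variety of bounded degree has room for only $O_\varepsilon(\delta^{1-m-\varepsilon})$ tubes with $\delta$-separated directions. He had proved this in $\R^3$ \cite{G1}, and Zahl did so in $\R^4$ \cite{Z1}. Guth and Zahl \cite{GZ} went further, conjecturing that such tubes obey the following strengthening of the axioms of Wolff~\cite{W}. Semialgebraic sets and their complexity are recalled in the next section.

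\begin{defn}
Sets $\T$ of $\delta$-tubes in $\R^n$ satisfy the polynomial Wolff axioms if there are constants $C(n,E)$ such that, for all $\lambda\ge\delta$ and all semialgebraic $S$ of complexity at most $E$,
$$\#\big\{ T \in \T :  |T \cap S| \geq \lambda |T| \big\} \leq C(n,E) |S| \delta^{1-n} \lambda^{-n}.$$
\end{defn}

Katz and Rogers \cite[Theorem 1.1]{KR} proved this inequality for tubes with $\delta$-separated directions, with $C(n,E,\varepsilon)\delta^{-\varepsilon}$ in place of $C(n,E)$. Combining it with Wongkew's volume bound \cite{Wo}, they deduced Guth's conjecture in every dimension. Their theorem and its multiscale variants have been applied to the restriction and Kakeya problems \cite{HR, HRZ, Z2}. Recently Binyamini and Salant~\cite{BS} simplified the argument and removed the factor of $\delta^{-\varepsilon}$. They also showed that the constant grows polynomially in $E$, and extended the result to o-minimal structures, which we do not consider.

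We will give an elementary proof of the following theorem.

\begin{thm}\label{main}
For each integer $n\ge 2$ there is a constant $C(n)$ with the following property. Let $0<\delta\le1$ and let $\T$ be a set of $\delta$-tubes in $\R^n$ with $\delta$-separated directions. Then
\begin{equation}\label{goal}
\#\big\{ T \in \T :  |T \cap S| \geq \lambda |T| \big\} \leq C(n)E^{2n} |S| \delta^{1-n} \lambda^{-n}
\end{equation}
for all $\lambda>0$, all integers $E\ge2$, and all semialgebraic sets $S$ of complexity at most $E$.
\end{thm}

This contains the theorem of Katz and Rogers, since they assume $\lambda\ge\delta$ and there is nothing to count when $\lambda>1$. Apart from the explicit exponent $2n$, the statement is due to Binyamini and Salant. Our contribution is the proof.

Both of the earlier proofs use quantifier elimination to see that the tubes, or segments, contained in $S$ form a semialgebraic family, and then choose one of them semialgebraically for each direction. This choice has to be differentiated, and the multiplicity of the resulting maps has to be bounded. In \cite{KR} this is done with the Yomdin--Gromov algebraic lemma and polynomial approximation. In \cite{BS} it is done with $C^1$ cell decomposition and uniform bounds for the number of components of a definable set.

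We avoid making a choice at all. Up to a null set, we can replace $S$ by a bounded open set $U$ with a polynomial $P$ that vanishes on $\partial U$ but nowhere in $U$. In place of segments, we consider the progressions $x,x+v,\dots,x+nv$ contained in $U$, and we label each of them with the vector
$$G(x,v)=\nabla_x\log\big|P(x)P(x+v)\cdots P(x+nv)\big|.$$
The logarithm tends to $-\infty$ as a term of the progression approaches $\partial U$. Because of this, every common difference $v$ that occurs at all will occur with every label. Each level set of $G$ can therefore stand in for the semialgebraic choice. As $G$ is an explicit rational function, we can differentiate it and apply B\'ezout's inequality directly. By integrating over the labels, we also avoid having to know whether any particular level set is smooth.

Several of the ingredients are borrowed. From \cite{KR} we take the strategy of comparing volumes through a Jacobian which is a polynomial in the parameter along the line, with the multiplicity controlled by B\'ezout's theorem. The observation that a single tube supplies segments of $S$ in a whole cap of directions appears in \cite[Section 5]{BS}. Replacing segments by progressions is the starting point of the arithmetic approach to the Kakeya problem \cite{B, KT, GR}. Finally, detecting a bounded region by means of a critical point is a classical device; see \cite{M}, and \cite{CHKS} for products of polynomials.

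The second section contains the preliminary facts. In the third section, we show that the set of common differences has measure at most a constant multiple of $|U|$. In the final section, we show that each tube counted in \eqref{goal} contributes a sector of measure comparable to $\lambda^n\delta^{n-1}$ to this set, and that these sectors are disjoint.

\section{Semialgebraic sets, B\'ezout's inequality and the area formula}

A subset of $\R^n$ is semialgebraic, of complexity at most $E$, if it can be built from sets of the form $\{P_i=0\}$ and $\{P_i>0\}$ by finitely many unions, intersections and complements, where the degrees of the real polynomials $P_i$ sum to at most $E$. All that we will use is that membership of the set is determined by the signs of the $P_i$.

We say that a bounded open set $U\subset\R^n$ is \emph{cut out} by a polynomial $P$ if $P$ vanishes at every point of $\partial U$ and at no point of $U$.

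\begin{lem}\label{cut}
Let $S\subset\R^n$ be semialgebraic, of complexity at most $E$, and let $B=\{x:|x|<R\}$ with $R>0$. Then there is an open set $U\subset S\cap B$, cut out by a polynomial of degree at most $E+2$, such that $(S\cap B)\setminus U$ has measure zero.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_k$ be the nonconstant polynomials in the description of $S$, and put
$$P(x)=(R^2-|x|^2)P_1(x)\cdots P_k(x),\qquad U=\{x\in S\cap B: P(x)\neq0\}.$$
Near a point where $P\ne0$, each factor of $P$ has constant sign, so the indicator function of $U$ is constant near that point. Hence $U$ is open and $P=0$ on $\partial U$. The set $(S\cap B)\setminus U$ lies in the zero set of the nonzero polynomial $P$, which is null.
\end{proof}

We write $Jf$ for the Jacobian determinant of a map $f$ from an open subset of $\R^m$ to $\R^m$. The following form of B\'ezout's theorem is classical; see \cite[Section 11.5]{BCR}. For completeness we prove it by a standard dimension count, of the kind used by Wooley \cite{Wl}.

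\begin{lem}[B\'ezout]\label{bezout}
Let $f=(f_1,\dots,f_m):\R^m\to\R^m$, where $f_i$ is a polynomial of degree at most~$d_i$, and $d_i\ge1$. Then there are at most $d_1\cdots d_m$ points $z$ with $f(z)=0$ and $Jf(z)\neq0$.
\end{lem}

\begin{proof}
Take $N$ such points, and a linear function $L:\R^m\to\R$ with distinct values at them. We claim that the polynomials
$$L^if_1^{\alpha_1}\cdots f_m^{\alpha_m},\qquad 0\le i<N,\quad \alpha\in\mathbb{Z}_{\ge0}^m,$$
are linearly independent. A linear relation between them can be written as $\sum_{i<N}q_i(f)L^i=0$ with polynomials $q_i$. By the inverse function theorem, for all $w$ near the origin, the equation $f(z)=w$ has $N$ solutions at which $L$ takes distinct values. These values are $N$ roots of the polynomial $s\mapsto\sum_{i<N}q_i(w)s^i$. Thus every $q_i$ vanishes near the origin, and so identically, as claimed.

Now consider the $\alpha$ with $\sum d_i\alpha_i\le k$, for a large integer $k$. The unit cubes $\alpha+[0,1)^m$ cover the simplex $\{a\in[0,\infty)^m:\sum d_ia_i\le k\}$, so there are at least $k^m/(m!\,d_1\cdots d_m)$ such $\alpha$. The corresponding polynomials have degree at most $k+N$, and so
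$$\frac{Nk^m}{m!\,d_1\cdots d_m}\le\binom{k+N+m}{m}\le\frac{(k+N+m)^m}{m!}.$$
Letting $k\to\infty$ gives $N\le d_1\cdots d_m$.
\end{proof}

We will also use the change of variables formula for maps that need not be injective, known as the area formula \cite[Theorem 3.2.3]{F}. If $W\subset\R^m$ is open and $\Phi:W\to\R^m$ is $C^1$, then
\begin{equation}\label{area}
\int_W|J\Phi(z)|\,dz=\int_{\R^m}\#\{z\in W:\Phi(z)=w\}\,dw.
\end{equation}

\section{Proof of an estimate for arithmetic progressions}

The following version of Theorem~\ref{main} involves neither $\delta$ nor $\lambda$.

\begin{thm}\label{prog}
Let $U\subset\R^n$ be a bounded open set, cut out by a polynomial $P$ of degree at most~$D$, and let
$$V=\big\{v\in\R^n:\ x,\,x+v,\,\dots,\,x+nv\in U\ \text{ for some } x\in\R^n\big\}.$$
Then $V$ is open and $|V|\le(6D)^n|U|$.
\end{thm}

\begin{proof}
The set $\Omega=\{(x,v)\in\R^{2n}: x,x+v,\dots,x+nv\in U\}$ is open, and hence so is its projection~$V$. We define
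$$F(x,v)=\prod_{j=0}^nP(x+jv),\qquad G(x,v)=\frac{\nabla_xF(x,v)}{F(x,v)}.$$
The polynomial $F$ has degree at most $(n+1)D$ and has no zeros in $\Omega$, so $G:\Omega\to\R^n$ is smooth. Letting $Q=(0,1)^n$, we will work on the open set
$$W=\{(x,v)\in\Omega: G(x,v)\in Q\},$$
where we compare the maps $\Phi,\Phi_t:W\to\R^{2n}$ given by
$$\Phi(x,v)=\big(G(x,v),\,v\big),\qquad \Phi_t(x,v)=\big(G(x,v),\,x+tv\big),\qquad t\in\R.$$

First we show that $\Phi$ maps $W$ onto $Q\times V$. Fix $y\in Q$ and $v\in V$. The set $U_v=\{x:(x,v)\in\Omega\}$ is nonempty, bounded and open. If $x\in\partial U_v$, then one of the points $x,x+v,\dots,x+nv$ lies in $\partial U$, so that $F(x,v)=0$. Thus the continuous function
$$x\mapsto e^{-y\cdot x}|F(x,v)|$$
is positive on $U_v$ and zero on $\partial U_v$, and its maximum over $\overline{U_v}$ is attained at some $x\in U_v$. The gradient of its logarithm vanishes there, which is to say that $G(x,v)=y$. Hence $(x,v)\in W$ and $\Phi(x,v)=(y,v)$. By \eqref{area}, it follows that
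\begin{equation}\label{lower}
|V|=|Q\times V|\le\int_W|J\Phi|.
\end{equation}

Next, let $j\in\{0,\dots,n\}$, so that $\Phi_j$ maps $W$ into $Q\times U$. Fix $(y,u)\in Q\times U$. A solution $(x,v)\in W$ of $\Phi_j(x,v)=(y,u)$ is a zero of the polynomial map $f:\R^{2n}\to\R^{2n}$ defined by
$$f(x,v)=\big(\nabla_xF(x,v)-F(x,v)y,\ x+jv-u\big).$$
On $W$, the first $n$ components of $f$ are those of $F\,(G-y)$. Since $G=y$ at a solution, the product rule gives $Jf=F^nJ\Phi_j$ there. These $n$ components have degree at most $(n+1)D$, and the others have degree one. By Lemma~\ref{bezout}, there are therefore at most $((n+1)D)^n$ solutions with $J\Phi_j\neq0$. Applying \eqref{area} on the open subset of $W$ where $J\Phi_j\neq0$, we obtain
\begin{equation}\label{upper}
\int_W|J\Phi_j|\le\big((n+1)D\big)^n|U|,\qquad j=0,\dots,n.
\end{equation}

It remains to relate the Jacobians. At a fixed point of $W$, let $G_x$ and $G_v$ denote the $n\times n$ matrices of partial derivatives of $G$ in $x$ and in $v$. Then
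$$J\Phi=\det\begin{pmatrix}G_x&G_v\\0&I\end{pmatrix}=\det G_x,\qquad
J\Phi_t=\det\begin{pmatrix}G_x&G_v\\I&tI\end{pmatrix}=\det(tG_x-G_v).$$
Thus $J\Phi_t$ is a polynomial in $t$, of degree at most $n$, in which the coefficient of $t^n$ is $J\Phi$. Lagrange interpolation at $t=0,\dots,n$ expresses this coefficient as
$$J\Phi=\frac1{n!}\sum_{j=0}^n(-1)^{n-j}\binom nj J\Phi_j.$$
Taking absolute values, integrating over $W$, and using \eqref{lower} and \eqref{upper}, we find that
$$|V|\le\frac{2^n}{n!}\big((n+1)D\big)^n|U|.$$
As $(n+1)^n/n!=\prod_{k=1}^n(1+1/k)^k\le3^n$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\T_\lambda$ denote the set of tubes counted in \eqref{goal}. As their directions are separated, there are finitely many of them, and so they lie in an open ball $B$ centered at the origin. Lemma~\ref{cut} provides a bounded open set $U\subset S$, cut out by a polynomial $P$ of degree at most $D=E+2$, such that
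$$|T\cap U|=|T\cap S|\ge\lambda|T|,\qquad T\in\T_\lambda.$$
Let $V$ be the set of common differences from Theorem~\ref{prog}. We will bound $|V|$ from below.

For each $T\in\T_\lambda$, choose a unit vector $e_T$ parallel to its central segment, and let $\Theta_T$ be the cap of unit vectors whose angle with $e_T$ is less than $\delta/2$. These caps are pairwise disjoint, and each has surface measure at least $c(n)\delta^{n-1}$, for some $c(n)>0$.

Fix $T\in\T_\lambda$ and $\omega\in\Theta_T$. The orthogonal projection of the central segment onto $\omega^\perp$ has length at most $\delta/2$, so the projection of $T$ lies in an $(n-1)$-dimensional ball of radius $2\delta$. Since $T$ contains a cylinder of radius $\delta$ and height one, the $(n-1)$-dimensional measure of this ball is at most $2^{n-1}|T|$. By Fubini's theorem, there is then a line $\ell$, parallel to $\omega$, that meets $U$ in a set of length at least
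$$\frac{|T\cap U|}{2^{n-1}|T|}\ge2^{1-n}\lambda.$$
Now $\ell\cap U$ is a disjoint union of bounded open intervals whose endpoints lie in $\partial U$, and so are zeros of~$P$. As $\ell$ meets $U$, the polynomial $P$ does not vanish identically on $\ell$, so there are at most $D$ of these intervals. One of them has length at least $2^{1-n}\lambda/D$. Placing our progressions in this interval, we see that
$$s\omega\in V\qquad\text{whenever}\qquad 0<s<\rho:=\frac{2^{1-n}\lambda}{nD}.$$

Thus $V$ contains the disjoint sectors $\{s\omega: 0<s<\rho,\ \omega\in\Theta_T\}$, one for each $T\in\T_\lambda$. Using polar coordinates and then Theorem~\ref{prog}, we conclude that
$$\frac{c(n)}{n}\,\delta^{n-1}\rho^n\,\#\T_\lambda\le|V|\le(6D)^n|U|\le(6D)^n|S|.$$
Substituting the value of $\rho$ and noting that $D\le2E$, we obtain \eqref{goal}.\qed

\begin{thebibliography}{99}

\bibitem{BS} G. Binyamini and Y. Salant, Establishing the polynomial Wolff axioms for $\delta$-separated $\delta$-tubes with \#o-minimality, arXiv:2609.24135 (2026).

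\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{B} J. Bourgain, On the dimension of Kakeya sets and related maximal inequalities, \emph{Geom. Funct. Anal.} \textbf{9} (1999), 256--282.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels, The maximum likelihood degree, \emph{Amer. J. Math.} \textbf{128} (2006), 671--697.

\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{GR} B. Green and I. Z. Ruzsa, On the arithmetic Kakeya conjecture of Katz and Tao, \emph{Period. Math. Hungar.} \textbf{78} (2019), 135--151.

\bibitem{G1} L. Guth, A restriction estimate using polynomial partitioning, \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 371--413.

\bibitem{G2} L. Guth, Restriction estimates using polynomial partitioning II, \emph{Acta Math.} \textbf{221} (2018), 81--142.

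\bibitem{GZ} L. Guth and J. Zahl, Polynomial Wolff axioms and Kakeya-type estimates in $\R^4$, \emph{Proc. Lond. Math. Soc.} \textbf{117} (2018), 192--220.

\bibitem{HR} J. Hickman and K. M. Rogers, Improved Fourier restriction estimates in higher dimensions, \emph{Camb. J. Math.} \textbf{7} (2019), 219--282.

\bibitem{HRZ} J. Hickman, K. M. Rogers and R. Zhang, Improved bounds for the Kakeya maximal conjecture in higher dimensions, \emph{Amer. J. Math.} \textbf{144} (2022), 1511--1560.

\bibitem{KR} N. H. Katz and K. M. Rogers, On the polynomial Wolff axioms, \emph{Geom. Funct. Anal.} \textbf{28} (2018), 1706--1716.

\bibitem{KT} N. H. Katz and T. Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} \textbf{6} (1999), 625--630.

\bibitem{M} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 275--280.

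\bibitem{W} T. Wolff, An improved bound for Kakeya type maximal functions, \emph{Rev. Mat. Iberoamericana} \textbf{11} (1995), 651--674.

\bibitem{Wo} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, \emph{Pacific J. Math.} \textbf{159} (1993), 177--184.

\bibitem{Wl} T. D. Wooley, A note on simultaneous congruences, \emph{J. Number Theory} \textbf{58} (1996), 288--297.

\bibitem{Z1} J. Zahl, A discretized Severi-type theorem with applications to harmonic analysis, \emph{Geom. Funct. Anal.} \textbf{28} (2018), 1131--1181.

\bibitem{Z2} J. Zahl, New Kakeya estimates using Gromov's algebraic lemma, \emph{Adv. Math.} \textbf{380} (2021), 107596.

\end{thebibliography}

\end{document}
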